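\documentclass[12pt, a4paper, oneside]{amsart}
\usepackage{amsmath, amsthm, amssymb, geometry}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\cO{\mathcal{O}}
\def\cI{\mathcal{I}}
\def\cC{\mathcal{C}}
\def\d{{\rm d}}
\def\Bl{\operatorname{Bl}}
\def\Pic{\operatorname{Pic}}
\def\Jac{\operatorname{Jac}}
\def\Proj{\operatorname{Proj}}
\def\Sym{\operatorname{Sym}}
\def\rto{\dashrightarrow}

\begin{document}

\title[Rational descent and minimal models of Oka manifolds]{Rational descent and minimal models\\of Oka manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32Q56, 14E05, 14E30, 32H02}
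\keywords{Oka manifold, dominability, stable birational equivalence, minimal model, flop}

\begin{abstract}
We prove that the Oka property descends along dominant rational maps up to stable birational equivalence.
In particular, if a projective manifold $Y$ is rationally dominated by a projective Oka manifold of the same dimension, then $Y\times\P^1$ is birational to an Oka manifold.
This follows from the existence of an Oka model for every projective manifold which is uniruled over an Oka base.
We also show that minimal models do not detect the Oka property.
There is a projective Oka manifold none of whose minimal models is dominable, and a single flop between smooth minimal models can destroy the Oka property.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The birational behavior of the Oka principle has been a question since Gromov's paper \cite{Gro}.
We refer to \cite{For} for the general theory and begin with the notions needed here.
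Manifolds are connected, and varieties are irreducible and defined over $\C$ unless another field is named.

\begin{defn}\label{defn:oka}
A complex manifold $Y$ is {\em Oka} if, for every compact convex set $K\subset\C^m$, the restrictions of entire maps $\C^m\to Y$ are uniformly dense among the maps to $Y$ which are holomorphic near $K$.
It is {\em dominable at} $y\in Y$ if some holomorphic map $f:\C^{\dim Y}\to Y$ with $f(0)=y$ is locally biholomorphic at $0$.
An {\em Oka model} of an algebraic variety is a projective Oka manifold birational to it.
\end{defn}

An Oka manifold is dominable at every point.
We call a possibly singular variety {\em dominable} if it receives a holomorphic map from some $\C^m$ whose image has interior points.
For manifolds this means dominability at some point, by Sard's theorem.

Kusakabe \cite{Kus} proved that the Oka property is Zariski local, and that it can be destroyed by blowing up a discrete subset of $\C^n$.
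Both results have recently been taken much further.
An, Du, Guo, Wang and Xie \cite{ADGWX1} showed that one dense Zariski open Oka subset suffices, and that the Oka property descends along surjective {\em holomorphic} maps.
Wu and Zhou \cite{WZ} constructed nondominable blowups of abelian varieties.
So the Oka property is not a birational invariant of projective manifolds, and descent fails for {\em rational} maps, even in degree one.

The birational question which remains is which birational classes contain an Oka manifold, and where in the class it is to be found.
Resolving a rational map $X\rto Y$ does not answer this, since the necessary blowups may destroy the Oka property of $X$.
Our first main result gets around this by modifying the target instead.

\begin{thm}[Existence of Oka models]\label{thm:model}
Let $X$ be a projective Oka manifold and $Y$ be a projective manifold with $\dim Y=\dim X+1$.
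If there is a dominant rational map $X\times\P^1\rto Y$, then $Y$ has an Oka model.
\end{thm}

Nothing is assumed about the degree, the ramification or the indeterminacy of the map.
As a consequence, descent does hold for all dominant rational maps, once it is understood up to stable birational equivalence.

\begin{thm}[Rational descent for Oka manifolds]\label{thm:descent}
Let $X\rto Y$ be a dominant rational map between projective manifolds, and put $r=\dim X-\dim Y$.
If $X$ is Oka, then $Y\times\P^{r+1}$ has an Oka model.
\end{thm}

Thus a projective manifold is rationally dominated by an Oka manifold if and only if it is stably birational to one.
The corresponding statement for projective spaces is false: unirational varieties need not be stably rational \cite{ArtMum}.
Theorems \ref{thm:model} and \ref{thm:descent} yield many Oka manifolds, such as the following.
Further examples are given in Section \ref{sec:applications}.

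\begin{cor}\label{cor:quotient}
Let $X$ be a projective Oka manifold and $G$ be a finite group of birational automorphisms of $X\times\P^1$.
Then $(X\times\P^1)/G$ has an Oka model.
In particular, $Y\times\P^1$ has an Oka model if $Y$ is a finite quotient of an abelian variety, or a symmetric power of a projective Oka manifold.
\end{cor}

The non-Oka manifolds of Wu and Zhou have abelian varieties as their minimal models.
One might therefore hope that the minimal model program leads to an Oka model whenever there is one, or at least that birational minimal models are simultaneously Oka.
Our second main result refutes both hopes.
A {\em minimal model} is a $\mathbb Q$-factorial terminal projective variety with nef canonical class.

\begin{thm}[Minimal models of Oka manifolds]\label{thm:minimal}
Let $m\geq1002$.
\begin{enumerate}
\item There is a projective Oka manifold of dimension $m$ which has a smooth minimal model, but none of whose minimal models is dominable.
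\item There are projective manifolds $W$ and $W^+$ of dimension $m$ with semiample canonical bundles, related by one Atiyah flop, such that $W$ is Oka and $W^+$ is not.
\end{enumerate}
\end{thm}

Dominable projective manifolds are special, and specialness is a birational invariant \cite{Cam}.
Hence (1) also shows that special projective manifolds need not be Oka even when they are minimal.

Let us say what is borrowed.
The analytic input comes from \cite{ADGWX1, ADGWX2, WZ} and is stated as Theorems \ref{thm:removable}, \ref{thm:groups} and \ref{thm:WZ}.
In particular, Theorem \ref{thm:minimal} is built on the examples of Wu and Zhou and inherits its dimension bound from them.
What we add is geometric.
The main step is Proposition \ref{prop:model}, which rescales a normal coordinate in the spirit of Eisenstein's theorem and of N\'eron's dilatations.
We do not know a reference for it; Banecki \cite{Ban} regularizes rational maps along a subvariety by a different method.
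The twisting in Lemma \ref{lem:twist} is Gromov's device for extending algebraic sprays \cite[\S 3.5.B]{Gro}.
Other birationally invariant forms of flexibility are the Oka-1 property \cite{ForLar} and rational ellipticity \cite{KusMiy}.

Our results fall short of a classification.
They do not decide whether every dominable projective manifold is Oka, nor whether every Calabi--Yau manifold is Oka.
We also do not know whether the stabilization in Theorem \ref{thm:descent} is necessary.

\begin{prob}
Does every projective manifold which is rationally dominated by a projective Oka manifold have an Oka model?
\end{prob}

Theorems \ref{thm:model} and \ref{thm:descent} and Corollary \ref{cor:quotient} are proved in Section \ref{sec:model}, and Theorem \ref{thm:minimal} in Section \ref{sec:minimal}.
Section \ref{sec:applications} treats the resulting stable birational class, fibrations, and families of minimal models.

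\section{Proof of Theorem \ref{thm:model}}\label{sec:model}

We use the following criterion of An, Du, Guo, Wang and Xie.

\begin{thm}[{\cite[Theorem 1.9 and Proposition 2.2]{ADGWX1}}]\label{thm:removable}
A complex manifold which is dominable at every point outside a proper closed complex subvariety is Oka.
\end{thm}

It has the following immediate consequence (cf. \cite[Theorem 7.5]{ADGWX1}), which applies in particular to open immersions.

\begin{lem}\label{lem:morphism}
Let $g:V\to W$ be a dominant morphism of smooth algebraic varieties.
If $V$ is Oka, then so is $W$.
\end{lem}

\begin{proof}
By generic smoothness, every point of a dense Zariski open subset of $W$ has the form $g(v)$ with $\d g_v$ surjective.
Compose $g$ with an entire map dominating $V$ at $v$, and restrict to a suitable linear subspace.
This shows that $W$ is dominable at $g(v)$, so Theorem \ref{thm:removable} applies.
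\end{proof}

For maps from a line bundle, regularity is needed only along the zero section.
We use the same letter for a line bundle and its total space.

\begin{lem}\label{lem:twist}
Let $\Lambda$ be a line bundle over a projective Oka manifold $X$, and let $\Psi:\Lambda\rto W$ be a dominant rational map to a projective manifold.
If $\Psi$ is regular at every point of the zero section, then $W$ is Oka.
\end{lem}

\begin{proof}
The indeterminacy locus $I$ of $\Psi$ has codimension at least two in $\Lambda$.
Hence its projection to $X$ lies in the support of an effective divisor $H$.
The natural bundle map $\mu:\Lambda\otimes\cO_X(-H)\to\Lambda$ is an isomorphism away from $H$, and it sends the fibers over $H$ into the zero section.
Thus the image of $\mu$ misses $I$, and $\Psi\circ\mu$ is a dominant morphism.
Its source is a fiber bundle with fiber $\C$ over an Oka manifold, hence is Oka \cite[Theorem 5.6.5]{For}.
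Now apply Lemma \ref{lem:morphism}.
\end{proof}

The rest of the proof is algebraic.
Let $X$ be a projective manifold of dimension $n\geq1$, and put
\begin{align*}
F=\C(X),\qquad R=F[t]_{(t)}\subset F(t).
\end{align*}
So $R$ is the local ring of $X\times\C$ at the generic point of $X\times\{0\}$.
Call a subfield $\C\subset K\subset F(t)$ of finite index {\em adapted} if $K\cap R$ maps onto $R/tR=F$ and contains a generator of the ideal $tR$.

\begin{lem}\label{lem:adapted}
Let $f:X\times\C\rto Y$ be a dominant rational map to a projective manifold of dimension $n+1$.
After replacing the coordinate $t$ by $t-\xi$ for a suitable $\xi\in F$, the subfield $K=f^*\C(Y)$ is adapted.
\end{lem}

\begin{proof}
There are dense Zariski open subsets $U\subset X\times\C$ and $Y^0\subset Y$ such that $f:U\to Y^0$ is finite and \'etale.
Fix $y\in Y^0$, and let $(p_1,t_1),\ldots,(p_e,t_e)$ be its preimages in $U$.
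The points $p_k$ lie in a common affine open subset of $X$.
Hence there is $\xi\in F$ which is regular at all of them and satisfies
\begin{align*}
\xi(p_1)=t_1,\qquad \xi(p_k)\neq t_k\quad(k\geq2).
\end{align*}
These conditions are compatible, because $p_k=p_1$ with $k\geq2$ forces $t_k\neq t_1$.

Let $\Gamma$ be the intersection of $U$ with the closure of the graph of $\xi$.
The morphism $\Gamma\to Y^0$ is finite, and its scheme-theoretic fiber over $y$ is one reduced point.
By Nakayama's lemma, it is a closed immersion over a neighborhood of $y$.
Therefore $\Gamma$ maps birationally onto a prime divisor $Z\subset Y$.

In the new coordinate, $R$ is the local ring at the generic point of $\Gamma$, and $f^*\cO_{Y,Z}\subset K\cap R$.
The residue fields of $\cO_{Y,Z}$ and $R$ agree by the previous paragraph.
A uniformizer of $\cO_{Y,Z}$ pulls back to a uniformizer of $R$, since $f$ is \'etale on $U$.
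\end{proof}

Adaptedness is a condition at the generic point of $X$ only.
The next proposition spreads it over the whole of $X$ without blowing up $X$.

\begin{prop}\label{prop:model}
Let $K\subset F(t)$ be adapted.
Then there are a projective manifold $W$ with $\C(W)=K$ and a line bundle $\Lambda$ over $X$, having $t$ as a fiber coordinate over a dense Zariski open subset, with the following property.
The rational map $\Psi:\Lambda\rto W$ given by $K\subset F(t)=\C(\Lambda)$ is regular and locally biholomorphic at every point of the zero section, and it embeds the zero section.
\end{prop}

\begin{proof}
{\em Step 1: lifting the coordinates of $X$.}
Embed $X\subset\P^N$ so that none of the homogeneous coordinates $x_0,\ldots,x_N$ vanishes identically on $X$.
Since $K$ is adapted, there are $g_0,\ldots,g_N,\tau\in K$ such that
\begin{align}\label{eq:lifts}
g_j=\frac{x_j}{x_0}\,u_j,\qquad \tau=t\,u,\qquad u_0,\ldots,u_N,u\in1+tR.
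\end{align}
For $g_j$ we take any lift of $x_j/x_0$ to $K\cap R$.
For $\tau$ we take a generator $\tau'\in K$ of $tR$ and divide it by a lift of the residue of $\tau'/t$.

Write each of $u_0,\ldots,u_N,u$ as a quotient of two polynomials in $1+tF[t]$.
Let $\mathcal S\subset F$ be the finite set of all coefficients of these polynomials.
Choose a homogeneous polynomial $Q(x_0,\ldots,x_N)$, not identically zero on $X$, whose divisor on $X$ dominates the polar divisor of every element of $\mathcal S$.
Let $d$ be its degree.

{\em Step 2: the line bundle.}
On $U_i=X\cap\{x_i\neq0\}$, put
\begin{align*}
h_i=Q/x_i^d,\qquad s_i=t/h_i^2.
\end{align*}
Then $s_i=(x_i/x_j)^{2d}s_j$.
Hence the charts $U_i\times\C$ with fiber coordinates $s_i$ glue to a line bundle $\Lambda\cong\cO_X(-2d)$ with function field $F(t)$.

Fix $i$, and write $h=h_i$ and $s=s_i$.
Let $A\subset F(t)$ be the ring of rational functions on $\Lambda$ which are regular at every point of the zero section over $U_i$.
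Both $1+sA$ and $1+hsA$ are groups under multiplication.
For $c\in\mathcal S$ the function $ch$ is regular on $U_i$, so
\begin{align*}
c\,t^k=(ch)\,h^{2k-1}s^k\in hsA\qquad(k\geq1).
\end{align*}
Therefore $u_0,\ldots,u_N,u\in1+hsA$.
By \eqref{eq:lifts}, the functions $z_j=g_j/g_i$ satisfy
\begin{align}\label{eq:z}
z_j\in\frac{x_j}{x_i}+hsA,\qquad z_i=1.
\end{align}
Since $Q$ is a polynomial and $hsA$ is an ideal of $A$, it follows that
\begin{align}\label{eq:Q}
Q(g_0,\ldots,g_N)/g_i^d=Q(z_0,\ldots,z_N)\in h+hsA=h(1+sA).
\end{align}
Thus $K$ contains a function which equals $h$ up to a unit of $A$.
In particular $Q(g_0,\ldots,g_N)\neq0$, and we can define
\begin{align*}
\tau_j=\frac{\tau\,g_j^{2d}}{Q(g_0,\ldots,g_N)^2}\in K,\qquad j=0,\ldots,N.
\end{align*}
These functions do not depend on $i$.
From \eqref{eq:Q} and $\tau=h^2su$ we obtain
\begin{align}\label{eq:tau}
\tau_i\in s(1+sA),\qquad \tau_j=z_j^{2d}\tau_i.
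\end{align}

{\em Step 3: an immersion defined by functions in $K$.}
Consider the rational map
\begin{align*}
\psi=[g_0:\cdots:g_N:g_0\tau_0:\cdots:g_N\tau_N]:\Lambda\rto\P^{2N+1}.
\end{align*}
After division by $g_i$, it reads
\begin{align*}
\psi=[z_0:\cdots:z_N:z_0^{2d+1}\tau_i:\cdots:z_N^{2d+1}\tau_i].
\end{align*}
All entries lie in $A$ and one of them is $1$.
So $\psi$ is regular along the zero section over $U_i$.
By \eqref{eq:z} and \eqref{eq:tau}, it restricts there to the given embedding $x\mapsto[x:0]$ of $X$.
One of its affine components is $\tau_i$, whose differential along the zero section is $\d s$.
Since $i$ was arbitrary, $\psi$ is a regular immersion at every point of the zero section.

{\em Step 4: the model.}
Let $V$ be the closure of the image of $\psi$.
It has dimension $n+1$, and $\C(V)\subset K$.
So $K$ is a finite extension of $\C(V)$.
Let $\nu:W_1\to V$ be the normalization of $V$ in $K$.
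Then $W_1$ is a normal projective variety with function field $K$.
The domain $\Omega\subset\Lambda$ of $\psi$ is normal and $K\subset\C(\Omega)$, so $\psi$ lifts to a morphism $\Psi:\Omega\to W_1$.

Let $p$ be a point of the zero section.
Since $\nu\circ\Psi$ embeds a small analytic neighborhood of $p$, so does $\Psi$.
The analytic germ of $W_1$ at $\Psi(p)$ is normal, hence reduced and irreducible, and it has dimension $n+1$.
It contains the image of the germ $(\Lambda,p)$, which has the same dimension, so the two germs coincide.
Thus $W_1$ is smooth at $\Psi(p)$, and $\Psi$ is locally biholomorphic at $p$.
It is injective on the zero section because $\psi$ is.
Finally, let $W\to W_1$ be a projective resolution which is an isomorphism over the smooth locus.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model}]
If $X$ is a point, then $Y\cong\P^1$.
Otherwise, by Lemma \ref{lem:adapted} we may assume that $K=\C(Y)\subset F(t)$ is adapted.
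Proposition \ref{prop:model} gives a projective manifold $W$ birational to $Y$ and a dominant rational map $\Lambda\rto W$ which is regular along the zero section.
By Lemma \ref{lem:twist}, $W$ is Oka.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:descent}]
A transcendence basis of $\C(X)$ over $\C(Y)$ gives a generically finite dominant rational map $X\rto Y\times\P^r$.
Apply Theorem \ref{thm:model} to $X\times\P^1\rto Y\times\P^r\times\P^1$, whose target is birational to $Y\times\P^{r+1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:quotient}]
Apply Theorem \ref{thm:model} to a smooth projective model of the field $\C(X\times\P^1)^G$.
For the last sentence, note that abelian varieties and products of Oka manifolds are Oka.
\end{proof}

\begin{rem}
If $X$ is only assumed to be dominable, then every line bundle over $X$ is dominable, because its pullback to $\C^n$ is trivial.
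Hence the same proof gives dominable smooth projective models in Theorems \ref{thm:model} and \ref{thm:descent}.
This version uses none of the recent analytic results.
\end{rem}

\section{Proof of Theorem \ref{thm:minimal}}\label{sec:minimal}

We need two further results.
A {\em holomorphic family of complex Lie groups} is a holomorphic submersion with fiberwise group laws whose multiplication, inversion and identity section are holomorphic.

\begin{thm}[{\cite[Theorem 1.1]{ADGWX2}}]\label{thm:groups}
The total space of a holomorphic family of connected complex Lie groups over an Oka manifold is Oka.
\end{thm}

\begin{thm}[{Wu--Zhou \cite[Theorem 1.2, Corollary 1.4 and Theorem 1.1]{WZ}}]\label{thm:WZ}
For every $n\geq1000$, there exist
\begin{enumerate}
\item a birational morphism from a nondominable projective manifold onto an abelian variety of dimension $n$;
\item a projective Oka manifold $M$ of dimension $n$ and a closed submanifold $D\subset M$ of codimension two such that $\Bl_DM$ is not Oka;
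\item a smooth projective family of $n$-folds over a ball whose Oka fibers are parametrized by a dense $G_\delta$ set of measure zero.
\end{enumerate}
\end{thm}

We make canonical bundles nef by passing to Weierstrass models (see \cite{Nak}).
The relative exponential map of an elliptic fibration was already used for dominability by Buzzard and Lu \cite{BuzLu}.
Let $B$ be a projective variety, $L$ be a line bundle on $B$, and $a\in H^0(B,L^4)$, $b\in H^0(B,L^6)$ be sections with $4a^3+27b^2\not\equiv0$.
Put
\begin{align*}
W(B)=\{y^2z=x^3+axz^2+bz^3\}
\end{align*}
in the bundle of lines in $L^2\oplus L^3\oplus\cO_B$, and let $p:W(B)\to B$ be the projection.
This construction commutes with base change.

\begin{lem}\label{lem:weierstrass}
Assume that $B$ is smooth.
\begin{enumerate}
\item If $B$ is Oka, then $W(B)$ has an Oka model.
\item If $W(B)$ is smooth, then $K_{W(B)}=p^*(K_B\otimes L)$, and $W(B)$ is Oka if and only if $B$ is Oka.
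\item If $a$ and $b$ are general members of base point free linear spaces of sections, then $W(B)$ is smooth.
\end{enumerate}
\end{lem}

\begin{proof}
The locus $G\subset W(B)$ where $p$ is smooth is a dense Zariski open subset.
It is a smooth group scheme over $B$, each fiber being an elliptic curve, $\C^*$ or $\C$.
If $B$ is Oka, then $G$ is Oka by Theorem \ref{thm:groups}.
By Lemma \ref{lem:morphism}, so is every smooth projective compactification of $G$.
This proves (1) and one implication in (2).
The other implication is Lemma \ref{lem:morphism} applied to $p$, and the formula for the canonical bundle follows from adjunction.

In (3), the linear system spanned by $y^2z-x^3$ and the terms $axz^2$, $bz^3$ has base locus $\{x=z=0\}$.
The partial derivative of the equation with respect to $z$ does not vanish there.
Elsewhere Bertini's theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minimal}\,(1)]
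Take $\pi:B\to A$ from Theorem \ref{thm:WZ}\,(1) with $n=m-1$.
Choose a very ample line bundle $L$ on $B$ such that $K_B\otimes L$ is ample, and choose general sections $a,b$.
By Lemma \ref{lem:weierstrass}, $W=W(B)$ is smooth and $K_W=p^*(K_B\otimes L)$.
Thus $W$ is a minimal model, and $p$ is the morphism defined by a large multiple of $K_W$.

The map $\pi$ is an isomorphism over an open subset $A^0\subset A$ whose complement has codimension at least two.
Hence the restrictions of $L,a,b$ to $A^0$ extend to $A$.
They define a possibly singular Weierstrass model $W(A)$, which is birational to $W$.
Since $A$ is Oka, Lemma \ref{lem:weierstrass}\,(1) provides an Oka model $Y$ of $W$.

Let $W'$ be any minimal model of $Y$.
The classes $K_W$ and $K_{W'}$ have the same pullback to a common resolution (see \cite[Theorem 3.52]{KolMor} and its proof).
Therefore a sufficiently divisible multiple of $K_{W'}$ is base point free and defines a surjective morphism $W'\to B$.
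The image of a nonempty Euclidean open subset of $W'$ has interior points in $B$.
So dominability of $W'$ would imply dominability of $B$, a contradiction.
\end{proof}

For the second part, recall that the cone $N=\{uV=vU\}\subset\C^4$ has two small resolutions.
They are obtained by adjoining the ratio $[u:U]=[v:V]$ and the ratio $[u:v]=[U:V]$, respectively.
Suppose that a projective variety has smooth connected singular locus, along which it is locally the product of $N$ and a manifold.
Two projective resolutions of it which are locally induced by these two resolutions of $N$ are said to be related by an {\em Atiyah flop}.

\begin{lem}\label{lem:flop}
Let $M$ be a projective manifold and $D\subset M$ be a closed submanifold of codimension two.
Then $T=\Bl_{D\times\{0\}}(M\times\P^1)$ is related by an Atiyah flop to a $\P^1$-bundle $T^+$ over $\Bl_DM$.
\end{lem}

\begin{proof}
Let $\cI$ be the ideal sheaf of $D$, and put $T_0=\Proj_M\Sym(\cI\oplus\cO_M)$.
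Near a point of $D$, write $\cI=(u,v)$, where $u,v$ are part of a coordinate system.
There
\begin{align*}
T_0=\{(q,[U:V:S])\in M\times\P^2:u(q)V=v(q)U\}.
\end{align*}
The singular locus of $T_0$ is $\Sigma=\{u=v=U=V=0\}\cong D$.
Along it, $T_0$ is locally the product of $N$ and a manifold.

Use coordinates $[t_0:t_1]$ on $\P^1$ with $0=\{t_1=0\}$.
The map $(\varphi,c)\mapsto\varphi t_0+ct_1$ sends the pullback of $\cI\oplus\cO_M$ onto the ideal of $D\times\{0\}$ twisted by $\cO_{\P^1}(1)$.
It therefore defines a morphism $T\to T_0$, locally given by $[U:V:S]=[ut_0:vt_0:t_1]$.
On the chart $U=1$ we have $t_1=Su\,t_0$, so the morphism is an isomorphism there.
The same holds on $V=1$ and over $M\setminus D$.
On the chart $S=1$, the manifold $T$ is defined by
\begin{align*}
t_1U=t_0u,\qquad t_1V=t_0v.
\end{align*}
This is the first small resolution.

Let $E\subset\Bl_DM$ be the exceptional divisor, and let $T^+$ be the bundle of one-dimensional quotients of $\cO(-E)\oplus\cO$.
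The pullback of $\cI$ maps onto $\cO(-E)$, which gives a morphism $T^+\to T_0$.
Locally, $T^+$ is defined in $M\times\P^1\times\P^2$ by
\begin{align*}
u\beta=v\alpha,\qquad U\beta=V\alpha,
\end{align*}
where $[\alpha:\beta]\in\P^1$.
This is the second small resolution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minimal}\,(2)]
Take $D\subset M$ from Theorem \ref{thm:WZ}\,(2) with $n=m-2$, and let $T\to T_0\leftarrow T^+$ be as in Lemma \ref{lem:flop}.
The manifold $T$ contains $M\times(\P^1\setminus\{0\})$ as a Zariski open subset, and $T^+$ maps onto $\Bl_DM$.
By Lemma \ref{lem:morphism}, $T$ is Oka and $T^+$ is not.
The variety $T_0$ is normal and Gorenstein, and both resolutions are small.
Hence $K_T$ and $K_{T^+}$ are pullbacks of $K_{T_0}$.

Choose a very ample line bundle $L$ on $T_0$ such that $K_{T_0}\otimes L$ is ample, and choose general sections $a,b$.
Pull these data back to $T$, $T^+$ and $\Sigma$.
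By Lemma \ref{lem:weierstrass}\,(3), the varieties
\begin{align*}
W=W(T),\qquad W^+=W(T^+),\qquad W(\Sigma)
\end{align*}
are smooth.
By Lemma \ref{lem:weierstrass}\,(2), $W$ is Oka and $W^+$ is not.
Their canonical bundles are pullbacks of $K_{T_0}\otimes L$, hence are semiample.

Both $W$ and $W^+$ map isomorphically onto $W(T_0)$ away from $W(\Sigma)$.
Near a point of $W(\Sigma)$, the ambient $\P^2$-bundle over $T_0$ is of the form $N\times\C^k$, with $\{0\}\times\C^k$ lying over $\Sigma$.
Since $W(\Sigma)$ is smooth, the Weierstrass equation has nonzero differential along $\{0\}\times\C^k$ at this point.
By the implicit function theorem, $W(T_0)$ is locally $N\times\C^{k-1}$, compatibly with the projection to $N$.
As $W$ and $W^+$ arise by base change from the two small resolutions of $N$, they are related by an Atiyah flop.
\end{proof}

\begin{rem}
Birational morphisms preserve dominability.
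Hence, in any run of the minimal model program from the Oka manifold $Y$ of Theorem \ref{thm:minimal}\,(1) to a minimal model, dominability is lost at a flip.
\end{rem}

\section{Applications}\label{sec:applications}

\subsection{Stably Oka manifolds}

Call a projective manifold $Y$ {\em stably Oka} if $Y\times\P^k$ has an Oka model for some $k\geq0$.
This is a birationally invariant property.

\begin{cor}\label{cor:stably}
For a projective manifold $Y$, the following conditions are equivalent.
\begin{enumerate}
\item $Y$ is stably Oka.
\item $Y$ is rationally dominated by a quasi-projective Oka manifold.
\item $Y$ is rationally dominated by a stably Oka manifold.
\end{enumerate}
\end{cor}

\begin{proof}
An Oka model of $Y\times\P^k$ dominates $Y$.
This gives $(1)\Rightarrow(2)$ and $(3)\Rightarrow(2)$, and $(1)\Rightarrow(3)$ is trivial.
In (2), a smooth projective compactification of the source is Oka by Lemma \ref{lem:morphism}.
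Hence (1) follows from Theorem \ref{thm:descent}.
\end{proof}

Rationally connected projective manifolds are Oka \cite[Theorem 1.10]{ADGWX1}, and so are K3 surfaces \cite{OAI}.
Thus every projective manifold which is rationally dominated by a product of rationally connected manifolds, projective K3 surfaces and abelian varieties is stably Oka.

The class is also closed under a large class of fibrations, with no condition on their singular fibers.

\begin{cor}\label{cor:abelian}
Let $Y\rto B$ be a dominant rational map of projective manifolds.
Assume that its generic fiber is rationally dominated, over the field $\C(B)$, by an abelian variety over $\C(B)$.
If $B$ is stably Oka, then so is $Y$.
\end{cor}

\begin{proof}
Let $X$ be a projective Oka manifold which rationally dominates $B$, and put $F=\C(X)$.
Let $A$ be the base change to $F$ of the given abelian variety.
We may assume that $\dim A>0$.
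By Corollary \ref{cor:stably}, it is enough to find a quasi-projective Oka manifold over $X$ whose generic fiber dominates $A$.

Choose a smooth complete intersection curve $C\subset A$ over $F$ passing through the origin.
It is geometrically connected, and $\Jac(C)\to A$ is surjective, by the Lefschetz theorem.
For large $e$, there are $x,y\in F(C)$ whose only poles are at the origin, of orders $e$ and $e+1$.
These orders are coprime, so $F(C)=F(x,y)$, and $y$ is integral of degree $e$ over $F[x]$.
The monomials $x^iy^j$ with $j<e$ have distinct pole orders.
Hence, after multiplying $x$ and $y$ by a common element of $F^*$, the minimal equation of $y$ is
\begin{align*}
y^e=x^{e+1}+\sum_{w_{ij}>0}c_{ij}x^iy^j,\qquad w_{ij}=e(e+1)-ei-(e+1)j,\quad c_{ij}\in F.
\end{align*}

Choose an effective divisor $H$ on $X$ which dominates the polar divisors of all $c_{ij}$, and put $L=\cO_X(H)$.
Then $c_{ij}\in H^0(X,L^{w_{ij}})$.
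Regard $x$ and $y$ as taking values in $L^e$ and $L^{e+1}$, and homogenize the equation by a variable $z$ of weight one.
This defines a flat projective family of curves $\cC\to X$ in a bundle of weighted projective planes $\P(1,e,e+1)$.
Every fiber is integral, because its equation reduces modulo $z$ to the irreducible polynomial $y^e-x^{e+1}$.

Therefore $G=\Pic^0_{\cC/X}$ is a smooth quasi-projective group scheme over $X$ with connected fibers \cite[\S 9.3, Theorem 1]{BLR}.
It is Oka by Theorem \ref{thm:groups}.
Since $C$ is the normalization of the generic fiber of $\cC$, the generic fiber of $G$ maps onto $\Jac(C)$, and hence onto $A$.
\end{proof}

\subsection{Quadric and cubic fibrations}

For uniruled manifolds, Theorem \ref{thm:model} often gives an Oka model without stabilization.
For quadric and cubic fibrations, one Oka multisection is enough.

\begin{cor}
Let $Y\rto B$ be a dominant rational map of projective manifolds.
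Assume that its generic fiber is birational over $\C(B)$ to a variety $V$ which is a smooth quadric of positive dimension or a smooth cubic hypersurface of dimension at least two.
If $V$ has a point over a finite extension of $\C(B)$ which is the function field of a projective Oka manifold $X$, then $Y$ has an Oka model.
\end{cor}

\begin{proof}
Put $k=\dim V$.
Over $\C(X)$ the variety $V$ is unirational, by stereographic projection for quadrics and by Koll\'ar's theorem \cite{Kol} for cubics.
Restricting a parametrization to a general $k$-dimensional linear subspace, we obtain a generically finite dominant rational map $X\times\P^k\rto Y$.
Now apply Theorem \ref{thm:model} to the Oka manifold $X\times\P^{k-1}$.
\end{proof}

\subsection{Families of minimal models}

Wu and Zhou disproved the conjecture that the Oka property is constant in smooth projective families \cite[Conjecture 10.3]{ADGWX1}.
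Restricting the conjecture to minimal models does not save it.

\begin{cor}
For every $m\geq1001$, there is a smooth projective family of $m$-folds with semiample canonical bundles over a ball whose Oka fibers are parametrized by a dense $G_\delta$ set of measure zero.
\end{cor}

\begin{proof}
Take the family $(B_\lambda)$ of Theorem \ref{thm:WZ}\,(3) with $n=m-1$, and shrink the ball.
Choose a sufficiently high power $L$ of a relatively ample line bundle.
Then $L|_{B_\lambda}$ is very ample, $K_{B_\lambda}\otimes L$ is ample, and the sections of $L^4$ and $L^6$ on the central fiber extend to the family.
Extend general sections $a,b$ from the central fiber.
The family $(W(B_\lambda))$ is flat and proper, and its central fiber is smooth.
So it is a smooth family over a smaller ball.
By Lemma \ref{lem:weierstrass}\,(2), each $W(B_\lambda)$ has semiample canonical bundle, and it is Oka exactly when $B_\lambda$ is.
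\end{proof}

\begin{thebibliography}{99}

\bibitem{ADGWX1}
S.~An, Y.-H.~Du, B.~Guo, P.-C.~Wang and S.-Y.~Xie, {\em A local approximation characterization of Oka manifolds}, arXiv:2610.10475 (2026).

\bibitem{ADGWX2}
S.~An, Y.-H.~Du, B.~Guo, P.-C.~Wang and S.-Y.~Xie, {\em Oka manifolds are ubiquitous}, arXiv:2610.10493 (2026).

\bibitem{ArtMum}
M.~Artin and D.~Mumford, {\em Some elementary examples of unirational varieties which are not rational}, Proc. London Math. Soc. (3) {\bf 25} (1972), 75--95.

\bibitem{Ban}
J.~Banecki, {\em Retract rational varieties are uniformly retract rational}, arXiv:2411.17892 (2024).

\bibitem{BLR}
S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, {\em N\'eron models}, Springer, 1990.

\bibitem{BuzLu}
G.~T.~Buzzard and S.~S.~Y.~Lu, {\em Algebraic surfaces holomorphically dominable by $\C^2$}, Invent. Math. {\bf 139} (2000), 617--659.

\bibitem{Cam}
F.~Campana, {\em Orbifolds, special varieties and classification theory}, Ann. Inst. Fourier {\bf 54} (2004), 499--630.

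\bibitem{For}
F.~Forstneri\v{c}, {\em Stein manifolds and holomorphic mappings}, second edition, Springer, 2017.

\bibitem{ForLar}
F.~Forstneri\v{c} and F.~L\'arusson, {\em Oka-1 manifolds: new examples and properties}, Math. Z. {\bf 309} (2025).

\bibitem{Gro}
M.~Gromov, {\em Oka's principle for holomorphic sections of elliptic bundles}, J. Amer. Math. Soc. {\bf 2} (1989), 851--897.

\bibitem{Kol}
J.~Koll\'ar, {\em Unirationality of cubic hypersurfaces}, J. Inst. Math. Jussieu {\bf 1} (2002), 467--476.

\bibitem{KolMor}
J.~Koll\'ar and S.~Mori, {\em Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{Kus}
Y.~Kusakabe, {\em Elliptic characterization and localization of Oka manifolds}, Indiana Univ. Math. J. {\bf 70} (2021), 1045--1054.

\bibitem{KusMiy}
Y.~Kusakabe and T.~Miyazaki, {\em Meromorphic approximation of holomorphic maps into algebraically elliptic projective varieties}, arXiv:2610.32384 (2026).

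\bibitem{Nak}
N.~Nakayama, {\em On Weierstrass models}, Algebraic geometry and commutative algebra, Vol.~II, Kinokuniya, 1988, 405--431.

\bibitem{OAI}
OpenAI, {\em Every complex K3 surface is Oka}, preprint (2026), \url{https://github.com/openai/math}.

\bibitem{WZ}
J.~Wu and C.~Zhou, {\em The Oka locus, the Kobayashi--Eisenman pseudovolume and holomorphic dominability}, arXiv:2612.19985 (2026).

\end{thebibliography}

\end{document}
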